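\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\title{\bf Mixed Correlation Functions of the Chain of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, for every finite size $N$, the expectation of an arbitrary product
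of traces of words in Hermitian matrices coupled in an open chain of any length.
Such formul\ae\ were known for two matrices, from the work of Bertola and Eynard
and of Eynard and Prats Ferrer. For polynomial potentials the answer is a residue
of one $N\times N$ determinant, built from the recursion coefficients of the
biorthogonal polynomials, multiplied by an explicit $N$-independent factor for
each interior matrix. For arbitrary potentials the same determinant gives the
answer through a limit.
\end{abstract}

\section{Introduction and main result}

The open chain of $p$ Hermitian matrices is one of the few multi-matrix models
that can be solved at finite size. Its Feynman graphs are discrete surfaces with
faces of $p$ colors, and for Gaussian potentials it describes a matrix Brownian
motion observed at $p$ times. Its eigenvalue correlations are determinants built
from biorthogonal polynomials \cite{EM}. Traces that mix several matrices are
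harder to compute, because they depend on the eigenvectors. They generate
surfaces whose boundaries change color.

For two matrices the problem is solved. Starting from \cite{Mor,Sha}, Bertola
and Eynard \cite{BE} proved that
\begin{equation}\label{BE}
\Big\langle \Tr\frac1{x-M_1}\frac1{y-M_2}\Big\rangle
=1-\det\Big[\mathbf 1_N-\pi_N\frac1{x-Q_1}\frac1{y-Q_2}\pi_N^{\sf T}\Big],
\end{equation}
where $Q_1,Q_2$ are the recursion matrices of the biorthogonal polynomials and
$\pi_N$ projects on the first $N$ coordinates. This correlator was studied
further in \cite{BgE}. Eynard and Prats Ferrer \cite{EP} extended (\ref{BE}) to
all products of traces of words in $M_1,M_2$. The large $N$ expansion of these
was obtained in \cite{EO1,EO2}, and the underlying angular correlators have
recently been expressed through Dunkl kernels \cite{DM}.

For longer chains much less is known. In the planar limit, Eynard \cite{E}
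computed some mixed traces, among them that of the resolvents of the two end
matrices. Orantin and Veliz-Osorio \cite{OV} gave a recursion, also planar, for
the ordered trace $\Tr\,(z_1-M_1)^{-1}\cdots(z_p-M_p)^{-1}$. We know of no
formula at finite $N$. The obstacle is that a word passing through an interior
matrix ties together the eigenvector indices of the two adjacent angular
integrals, so that the result of \cite{EP} cannot be applied link by link.

Here we remove this obstacle and obtain all the mixed correlation functions of
the chain, for every $p$ and every $N$.

\subsection{Definition and notation}

Let $p\ge2$ and let $M_1,\dots,M_p$ be $N\times N$ Hermitian matrices with the
probability measure
\begin{equation}\label{measure}
d\mu=\frac1{Z_N}\,e^{-\Tr\cS(M_1,\dots,M_p)}\prod_{t=1}^p dM_t,\qquad
\cS(\xi)=\sum_{t=1}^pV_t(\xi_t)-\sum_{t=1}^{p-1}\xi_t\xi_{t+1}.
\end{equation}
Nonzero real coupling constants can be absorbed by rescaling the matrices. The
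indices $t$ are called \emph{sites}, and the sites $2,\dots,p-1$ are
\emph{interior}. The pair $(t,t+1)$ is the $t$-th \emph{link}.

The potentials $V_t:\R\to(-\infty,+\infty]$ are measurable, and each is finite
on a set of positive measure. We assume that
$(1+|\xi_1|+|\xi_p|)^m e^{-\cS(\xi)}$ is integrable on $\R^p$ for all $m$. We
speak of the \emph{polynomial case} when, in addition, the interior potentials
are polynomials and all the moments of $e^{-\cS}$ are finite. The end potentials
need not be polynomials even then.

We write $[n]=\{1,\dots,n\}$, and $\Sym_n$ for its group of permutations.

\subsection{Correlation functions}

We describe products of traces by \emph{diagrams}. A diagram is a finite set of
letters, each standing for a matrix, with one arrow entering and one arrow
leaving each letter. Its value is the product over its cycles of the traces of
the matrices, multiplied in the order of the arrows.

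Fix $n\ge1$, take variables $z_t=(z_{t,1},\dots,z_{t,n})$ at each site, and put
$R_{t,k}=(z_{t,k}-M_t)^{-1}$. For $\sigma\in\Sym_n$ consider the diagram with arrows
\[
R_{1,k}\to R_{2,k}\to\cdots\to R_{p,k}\to R_{1,\sigma(k)},\qquad k\in[n].
\]
It consists of $n$ \emph{sweeps} of the chain, joined according to $\sigma$. For
$f=\prod_{t,k}f_{t,k}(z_{t,k})$, let $T_\sigma[f]$ be its value when each
$R_{t,k}$ is replaced by $f_{t,k}(M_t)$.

Every product of traces of words is of this form with $f$ a monomial, since any
word can be cut into increasing pieces. For instance $\Tr M_1M_3M_2$ corresponds
to $n=2$, $\sigma=(12)$ and $f=z_{1,1}z_{3,1}z_{2,2}$. The problem is therefore
to compute $\langle T_\sigma[f]\rangle$.

\subsection{Bi-orthogonal polynomials}

By the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, the determinant of
the moments $\int\xi_1^i\xi_p^je^{-\cS}d\xi$, $0\le i,j<N$, is a nonzero multiple
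of $Z_N>0$. Hence there are polynomials $P_i,\widetilde P_i$ of degree $i$ with
\begin{equation}\label{biorth}
\int_{\R^p}P_i(\xi_1)\widetilde P_j(\xi_p)\,e^{-\cS(\xi)}d\xi=\delta_{ij}.
\end{equation}

Suppose for a moment that we are in the polynomial case and that $V_1$ is also a
polynomial. Let $Q_1$ and $D$ be the matrices defined by
$\xi P_i=\sum_j(Q_1)_{ij}P_j$ and $P_i'=\sum_jD_{ij}P_j$, and set, as usual,
\[
Q_2=V_1'(Q_1)-D,\qquad Q_{t+1}=V_t'(Q_t)-Q_{t-1}.
\]
Each row of $Q_t$ has finitely many nonzero entries. Integrating by parts in
$\xi_{t-1}$ shows, by induction on $t$, that
$\int P_i\,\xi_t\,g\,e^{-\cS}=\sum_j(Q_t)_{ij}\int P_j\,g\,e^{-\cS}$ for every
polynomial $g(\xi_t,\dots,\xi_p)$. Therefore
\begin{equation}\label{Q}
\int P_i(\xi_1)\widetilde P_j(\xi_p)\,\xi_1^{m_1}\cdots\xi_p^{m_p}\,e^{-\cS}d\xi
=(Q_1^{m_1}\cdots Q_p^{m_p})_{ij}.
\end{equation}

\subsection{The main result}

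The formula is a matrix element in the space
$\mathcal H=(\C^{\Sym_n})^{\otimes(p-1)}$, which has one factor for each link.
Its basis vectors are written $|\alpha)=|\alpha_1,\dots,\alpha_{p-1})$ with
$\alpha_t\in\Sym_n$. We need four ingredients.

\paragraph{The links.} For $n$-tuples $x,y$, define an operator on $\C^{\Sym_n}$ by
\begin{equation}\label{M}
(\beta|\cM(x,y;\xi,\xi')|\alpha)=\prod_{i=1}^n
\Big(\delta_{\alpha(i),\beta(i)}-\frac1{(x_i-\xi)(y_{\alpha(i)}-\xi')}\Big).
\end{equation}
These are the matrices of \cite{EP}; for fixed $x,y$ they commute with each
other. Let $\cW$ be the $N\times N$ matrix with entries
\begin{equation}\label{W}
\cW_{ij}=\int P_i(\xi_1)\widetilde P_j(\xi_p)
\bigotimes_{t=1}^{p-1}\cM(x_t,y_{t+1};\xi_t,\xi_{t+1})\;e^{-\cS(\xi)}d\xi,
\qquad 0\le i,j<N.
\end{equation}
The entries are commuting operators on $\mathcal H$, so $\det\cW$ is a
well-defined operator on $\mathcal H$. Except in Theorem \ref{thm2}, we take
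$x_t=y_t=z_t$ and expand in inverse powers of these variables. When (\ref{Q})
applies,
\[
\cW=\pi_N\,\cM(z_1,z_2;Q_1,Q_2)\cdots\cM(z_{p-1},z_p;Q_{p-1},Q_p)\,\pi_N^{\sf T},
\]
where the $t$-th factor acts on the $t$-th link and $Q_t$ stands to the left of
$Q_{t+1}$.

\paragraph{The interior sites.} At an interior site $t$, let $s^-_{kl}$ replace
$\alpha_{t-1}$ by $(kl)\alpha_{t-1}$, and let $s^+_{kl}$ replace $\alpha_t$ by
$\alpha_t(kl)$. For $m\in[n]$ put
\begin{equation}\label{Lambda}
\Lambda_{t,m}|\alpha)=\sum_{k=m}^n\Big(V_t'(z_{t,k})-z_{t-1,\alpha_{t-1}^{-1}(k)}
-z_{t+1,\alpha_t(k)}+\sum_{l=1}^{m-1}\frac{s^-_{kl}+s^+_{kl}}{z_{t,k}-z_{t,l}}\Big)|\alpha),
\end{equation}
\begin{equation}\label{V}
\cV_t=\Lambda_{t,n}^{-1}\cdots\Lambda_{t,2}^{-1}\Lambda_{t,1}^{-1}.
\end{equation}
The summand in (\ref{Lambda}) is the equation of motion $\partial\cS/\partial\xi_t$,
corrected by exchange terms of Gaudin type. The operator $\cV_t$ is rational in
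the $z$'s and does not depend on $N$.

\paragraph{The observable.} With $\theta_1=\theta_p=1$, set
\begin{equation}\label{braket}
(\Omega_\sigma|=\sum_{\beta_{p-1}\cdots\beta_1=\sigma^{-1}}(\beta|,\qquad
|f)=\sum_{\theta_2,\dots,\theta_{p-1}\in\Sym_n}
f\big((z_{t,\theta_t(k)})_{t,k}\big)\,
|\theta_2\theta_1^{-1},\dots,\theta_p\theta_{p-1}^{-1}).
\end{equation}

\paragraph{The residue.} Order the variables as
\begin{equation}\label{order}
z_{1,1}\gg\cdots\gg z_{1,n}\gg z_{2,1}\gg\cdots\gg z_{p,n}.
\end{equation}
Rational functions are expanded first in $1/z_{1,1}$, their coefficients in
$1/z_{1,2}$, and so on. All our series lie in the resulting field of iterated
Laurent series, in which each coefficient of a product is a finite sum. We denote
by $\Res$ the coefficient of $\prod_{t,k}z_{t,k}^{-1}$.

\begin{theorem}\label{thm1}
In the polynomial case, for all $N,n\ge1$, $p\geq 2$, $\sigma\in\Sym_n$ and every
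polynomial $f$,
\begin{equation}\label{main}
\boxed{\ \big\langle T_\sigma[f]\big\rangle=(-1)^{n(p-1)}\,
\Res\ (\Omega_\sigma|\,\det\cW\ \,\cV_{p-1}\cdots\cV_3\cV_2\,|f)\ }
\end{equation}
\end{theorem}

For $n=1$ all the operators are scalars. When (\ref{Q}) applies, the formula
then reads
\begin{equation}\label{scalar}
\big\langle\Tr M_1^{m_1}\cdots M_p^{m_p}\big\rangle=(-1)^{p-1}\Res\,
\frac{\displaystyle z_1^{m_1}\cdots z_p^{m_p}\,
\det\Big[\pi_N\prod_{t=1}^{p-1}\Big(1-\frac1{z_t-Q_t}\frac1{z_{t+1}-Q_{t+1}}\Big)\pi_N^{\sf T}\Big]}
{\displaystyle\prod_{t=2}^{p-1}\big(V_t'(z_t)-z_{t-1}-z_{t+1}\big)} .
\end{equation}
This is an exact expression, at every $N$, for the correlator whose planar limit
was studied in \cite{OV}. For $p=2$ there is no interior site: (\ref{scalar})
reduces to (\ref{BE}), and (\ref{main}) to the formula of \cite{EP}. An example
with $p=3$ and $n=2$ is worked out in Appendix \ref{app}.

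If the interior potentials are not polynomials, the same determinant still gives
all the correlators. Keep the $2n(p-1)$ variables $x_{t,k},y_{t,k}$ of (\ref{W})
independent and non-real. Apply to $\det\cW$, in each of them, the operation
\[
g\ \mapsto\ \frac{g(E-i\eps)-g(E+i\eps)}{2\pi i},
\]
using the same real number $E=E_{t,k}$ for $x_{t,k}$ and for $y_{t,k}$. Call the
result $\mathcal J_\eps(E)$, and let
$\nu_{t,k}=\#\{l\le k:\ |E_{t,l}-E_{t,k}|\le\sqrt\eps\,\}$.

\begin{theorem}\label{thm2}
For arbitrary potentials and bounded continuous functions $f_{t,k}$,
\begin{equation}\label{limit}
\big\langle T_\sigma[f]\big\rangle=(-1)^{n(p-1)}\lim_{\eps\downarrow0}
\int_{\R^{np}}f(E)\,(\Omega_\sigma|\mathcal J_\eps(E)|1,\dots,1)
\prod_{t=2}^{p-1}\prod_{k=1}^n\frac{2\pi\eps}{\nu_{t,k}}\ dE .
\end{equation}
\end{theorem}

Hard walls are allowed here. For example, take $p=3$ with $M_1,M_3$ positive,
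and let $V_2$ be $0$ on the negative half-line and $+\infty$ elsewhere.
Integrating out $M_2$ gives the coupling $\det(M_1+M_3)^{-N}$. Thus (\ref{limit})
also covers the mixed correlators of the Cauchy two-matrix model of \cite{BGS}.

\section{Proofs of formul\ae\ (\ref{main}) and (\ref{limit})}

We first compute the expectation of traces that each stay within one link. This
step rests on \cite{EP}. We then show how to cut an arbitrary word into such
traces, which is the new part of the argument.

\subsection{Correlators for the unitary integral and the links}

Let $A,B$ be two matrices, $a_i=(x_i-A)^{-1}$ and $b_k=(y_k-B)^{-1}$. Call a cycle
of a diagram \emph{short} if it consists of one letter $a$ and one letter $b$.
For $\alpha,\beta\in\Sym_n$, let $F_{\alpha,\beta}(x,y;A,B)$ be the value of the
diagram
\[
a_i\to b_{\alpha(i)},\qquad b_{\beta(i)}\to a_i\qquad(i\in[n]),
\]
with one modification: \emph{a short cycle contributes $\Tr(a_ib_k)-1$ instead of
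$\Tr(a_ib_k)$.}

\begin{proposition}[\cite{EP}, Theorem 4.1 and Section 5]\label{prop}
For fixed $x,y$ the operators $\cM(x,y;\xi,\xi')$ commute. If
$X={\rm diag}(\xi_1,\dots,\xi_N)$ and $Y={\rm diag}(\xi'_1,\dots,\xi'_N)$ have
simple spectra, then
\begin{multline}\label{EPF}
\int_{U(N)}dU\,e^{\Tr XUYU^\dagger}F_{\alpha,\beta}(x,y;X,UYU^\dagger)\\
=\frac{(-1)^nc_N}{\Delta(X)\Delta(Y)}\sum_{\rho\in\Sym_N}\sgn(\rho)\,
(\beta|\prod_{i=1}^Ne^{\xi_i\xi'_{\rho(i)}}\cM(x,y;\xi_i,\xi'_{\rho(i)})\,|\alpha).
\end{multline}
Here $\Delta$ is the Vandermonde determinant, and $c_N$ is the constant of the
Harish-Chandra--Itzykson--Zuber formula, which is the case $n=0$.
\end{proposition}

The coupling in \cite{EP} has the opposite sign; we have replaced $(Y,y)$ by
$(-Y,-y)$. Both sides are rational in $x,y$, so the identity holds for non-real
$x,y$ as well as for formal series.

Write $F^{(t)}_{\alpha,\beta}=F_{\alpha,\beta}(x_t,y_{t+1};M_t,M_{t+1})$.

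\begin{lemma}\label{links}
For arbitrary potentials and non-real variables, and in the polynomial case also
as formal series,
\[
\Big\langle\prod_{t=1}^{p-1}F^{(t)}_{\alpha_t,\beta_t}\Big\rangle
=(-1)^{n(p-1)}(\beta|\det\cW|\alpha).
\]
\end{lemma}

\begin{proof}
Write $M_t=U_tX_tU_t^\dagger$ with $X_t={\rm diag}(\xi_{t,1},\dots,\xi_{t,N})$.
Under the product Haar measure the matrices $U_t^\dagger U_{t+1}$ are independent
and Haar distributed, so (\ref{EPF}) applies to each link. The Jacobians
$\Delta(X_t)^2$ cancel the denominators, except for $\Delta(X_1)\Delta(X_p)$.

Relabel the eigenvalues of $M_2,\dots,M_p$ in turn so that each permutation
$\rho$ becomes the identity; the signs are absorbed by $\Delta(X_p)$. Replace the
two remaining Vandermonde determinants by $\det[P_i(\xi_{1,l})]$ and
$\det[\widetilde P_j(\xi_{p,l})]$. Up to the sign $(-1)^{n(p-1)}$ and a constant
independent of $n$, we obtain the $(\beta,\alpha)$ element of
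\[
\frac1{N!}\int\det[P_i(\xi_{1,l})]\det[\widetilde P_j(\xi_{p,l})]
\prod_{l=1}^N\Big(e^{-\cS(\xi_{1,l},\dots,\xi_{p,l})}
\bigotimes_t\cM(x_t,y_{t+1};\xi_{t,l},\xi_{t+1,l})\Big)\prod_{t,l}d\xi_{t,l}.
\]
The $N$ factors commute, so expanding the two determinants gives $\det\cW$
(Andr\'eief's identity). The constant equals $1$, by the case $n=0$ and
(\ref{biorth}).
\end{proof}

\subsection{Cutting the words at an interior site}

In this subsection we are in the polynomial case. For $1\le t\le p-1$ and
$\tau\in\Sym_n$, let $O_{t,\tau}(\alpha)$ be the unmodified value of the following
diagram on the sites $t,\dots,p$:
\[
R_{r,k}\to R_{r+1,\alpha_r(k)}\quad(t\le r<p),\qquad R_{p,\tau(i)}\to R_{t,i}.
\]
The arrows of the second kind are called \emph{return arrows}.

Fix an interior site $t$ and a permutation $\tau$. Abbreviate
$(A,B,C)=(M_{t-1},M_t,M_{t+1})$ and $(x,y,w)=(z_{t-1},z_t,z_{t+1})$, and let
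$a_i,b_k,c_j$ be the corresponding resolvents.

Given $L\subset[n]$ and an injection $\phi:L\to[n]$, we alter the diagram of
$O_{t-1,\tau}(\alpha)$ as follows. For each $l\in L$, the two paths
\[
u\to b_l\to v,\qquad R_{p,\tau\phi(l)}\to a_{\phi(l)}
\]
are replaced by
\[
u\to b_l\to a_{\phi(l)},\qquad R_{p,\tau\phi(l)}\to b_l\to v .
\]
Thus $b_l$ now occurs twice. We call the first occurrence its \emph{left copy}
and the second its \emph{right copy}. Let $\Gamma_{L,\phi}(\alpha)$ be the value
of the new diagram, with short cycles modified as above, and put
$G_L(\alpha)=\sum_\phi\Gamma_{L,\phi}(\alpha)$. In the two extreme cases,
\begin{equation}\label{extreme}
G_\emptyset(\alpha)=O_{t-1,\tau}(\alpha),\qquad
G_{[n]}(\alpha)=\sum_{\tau'\beta=\tau}F^{(t-1)}_{\alpha_{t-1},\beta}\,O_{t,\tau'}(\alpha),
\end{equation}
where $\beta=\phi^{-1}$. So the $G_L$ interpolate between words that cross the
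site $t$ and words that are cut there.

\begin{lemma}\label{cut}
Let $m\in[n]$ and $L=[m-1]$. Let $\Phi$ be a power series in the inverse variables
of the sites $1,\dots,t-1$, whose coefficients are polynomials in the entries of
$M_1,\dots,M_{t-1}$ invariant under simultaneous conjugation. Then
\begin{equation}\label{cuteq}
\sum_{\alpha'}\big\langle\Phi\,G_L(\alpha')\big\rangle\,(\alpha'|\Lambda_{t,m}|\alpha)
\ \equiv\ \sum_{k=m}^n\big\langle\Phi\,G_{L\cup\{k\}}(\alpha)\big\rangle .
\end{equation}
Here $\equiv$ means equality up to a finite sum of series, each of which has no
negative powers of at least one of the variables $y_m,\dots,y_n,w_1,\dots,w_n$.
\end{lemma}

\begin{proof}
Let $\mathcal E=V_t'(B)-A-C$ and let $E_{rs}$ be the matrix units. For every
polynomial $H$ in the matrix entries,
\begin{equation}\label{ward}
\langle\mathcal E_{rs}H\rangle=\langle\partial H/\partial B_{sr}\rangle,\qquad
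-\langle[A,B]_{rs}H\rangle=\langle\delta_{E_{sr}}H\rangle .
\end{equation}
Here $\delta_E$ is the derivation that sends $M_{t'}$ to $[E,M_{t'}]$ for $t'<t$
and annihilates the other matrices. The first identity is an integration by parts
in $B$. The second comes from conjugating $M_1,\dots,M_{t-1}$ by a common unitary
matrix, which changes only the term $\Tr AB$ of the action. All the integrands
are polynomials times the weight, hence integrable, and there are no boundary
terms. Both identities are standard: they underlie the loop equations of
\cite{E} and the Ward identities of \cite{DM}, respectively.

Neither derivation acts on $\Phi$, which we omit from now on. On the resolvents,
\[
\partial b_l/\partial B_{sr}=b_lE_{sr}b_l,\qquad \delta_Ea_i=Ea_i-a_iE .
\]
Inserting $\sum_{r,s}E_{rs}\otimes E_{sr}$ on two arrows $u\to v$ and $u'\to v'$
\emph{exchanges} them, that is, replaces them by $u\to v'$ and $u'\to v$. So,
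under the expectation, (\ref{ward}) gives two rules.
\begin{itemize}
\item[(i)] Inserting $\mathcal E$ on a marked arrow gives a sum over the letters
$b$. In each term that letter is doubled to $b\to b$, and the new arrow is
exchanged with the marked one.
\item[(ii)] Inserting $-[A,B]$ on a marked arrow gives a sum over the letters $a$.
Each term is the exchange of the marked arrow with the arrow entering that
letter, minus its exchange with the arrow leaving it.
\end{itemize}
When a rule acts on a short cycle, the constant $-1$ of that cycle drops out, as
it should, because the cycle is merged into a longer one. The other short cycles
keep their modified values.

Now fix $\phi$ and $k\ge m$, and put $i=\alpha_{t-1}^{-1}(k)$ and $j=\alpha_t(k)$.
The diagram $\Gamma=\Gamma_{L,\phi}(\alpha)$ contains the path $a_ib_kc_j$, and
$y_k,w_j$ occur nowhere else in it. We have $x_ia_i=a_iA+1$, $w_jc_j=Cc_j+1$ and
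$[A,b_k]=b_k[A,B]b_k$. Hence
\begin{equation}\label{eom}
\big(V_t'(y_k)-x_i-w_j\big)\,a_ib_kc_j\ \equiv\
a_ib_k\,\mathcal E\,c_j\;-\;a_ib_k\,[A,B]\,b_kc_j\;-\;b_kc_j .
\end{equation}
We have dropped $a_i\big(V_t'(y_k)-V_t'(B)\big)b_kc_j$, which is a polynomial in
$y_k$, and $-a_ib_k$, which does not depend on $w_j$.

Apply (i) to the first term of (\ref{eom}) and (ii) to the second. For a path
$ub_lv$ of $\Gamma$ with $l\ne k$, let $[g\,|\,h]$ denote the diagram in which
$a_ib_kc_j$ and $ub_lv$ are replaced by $a_igv$ and $uhc_j$. Such a path
contributes
\begin{align*}
&[b_kb_l\,|\,b_l]&&\text{by (i)},\\
-&[b_kb_l\,|\,b_k]&&\text{by (ii), if $u$ is a letter $a$},\\
&[b_k\,|\,b_kb_l]&&\text{by (ii), if $v$ is a letter $a$}.
\end{align*}
Using $b_l-b_k=(y_k-y_l)b_kb_l$, we sort all the terms into five classes.

\begin{enumerate}
\item \emph{The path $a_ib_kc_j$ itself.} Rule (i) applied to $b_k$ gives
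$(\Tr b_k)\Gamma$. The arrow leaving $a_i$ gives $-(\Tr b_k)\Gamma$. These cancel.

\item \emph{A letter $b_l$ with $l\ge m$, $l\ne k$.} Only $u$ is a letter $a$, and
the total is $(y_k-y_l)[b_kb_l\,|\,b_kb_l]$. This diagram is unchanged when the
roles of $k$ and $l$ are swapped, while its coefficient changes sign. These terms
therefore cancel in the sum over $k\ge m$.

\item \emph{The right copy of $b_l$, $l<m$.} Neither $u$ nor $v$ is a letter $a$,
and we get
\[
[b_kb_l\,|\,b_l]=\frac{[b_l\,|\,b_l]-[b_k\,|\,b_l]}{y_k-y_l}
\equiv-\frac{\Gamma_{L,\phi}(s^+_{kl}\alpha)}{y_k-y_l}.
\]
The dropped term has no negative powers of $y_k$, because $y_l\gg y_k$.

\item \emph{The left copy of $b_l$, $l<m$.} Both $u$ and $v$ are letters $a$, and
the three terms add up to
\[
[b_l\,|\,b_kb_l]=\frac{[b_l\,|\,b_l]-[b_l\,|\,b_k]}{y_k-y_l}
\equiv-\frac{\Gamma_{L,\phi}(s^-_{kl}\alpha)}{y_k-y_l}.
\]

\item \emph{A return arrow entering $a_{i'}$, $i'\notin\phi(L)$.} Rule (ii) gives
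$\Gamma_{L\cup\{k\},\phi'}(\alpha)$, where $\phi'$ extends $\phi$ by $\phi'(k)=i'$.
\end{enumerate}

Every letter $b$, and every arrow entering or leaving a letter $a$, has been used
exactly once.

It remains to account for the last term of (\ref{eom}) and for the modification
of short cycles in classes 4 and 5. Exactly one term in these two classes creates
a short cycle, namely the one that involves the arrow entering $a_i$.
\begin{itemize}
\item If $i=\phi(l)$, it is the term $l$ of class 4. It contains $\Tr(a_ib_l)$ and
the path $ub_lb_kc_j$.
\item If $i\notin\phi(L)$, it is the term $i'=i$ of class 5. It contains
$\Tr(a_ib_k)$ and the path $R_{p,\tau(i)}b_kc_j$.
\end{itemize}
In both cases the term $-b_kc_j$ of (\ref{eom}), which deletes $a_i$ from
$\Gamma$, is this same diagram with the new trace replaced by $-1$. Adding it
gives precisely the modified value used in classes 4 and 5.

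Finally, sum over $k\ge m$ and over $\phi$, and move classes 3 and 4 to the left
side. By (\ref{Lambda}), the result is (\ref{cuteq}).
\end{proof}

\subsection{The correlators $\langle T_\sigma[f]\rangle$}

\subsubsection{Proof of formula (\ref{main})}

Let $\cP_{t,m}$ be the ring of iterated Laurent series in the variables that
precede $z_{t,m}$ in (\ref{order}), whose coefficients are polynomials in
$z_{t,m}$ and the later variables. These rings increase along the order
(\ref{order}).

The entries of $\Lambda_{t,m}$ lie in $\cP_{t,m}$, and so do those of its inverse.
Indeed, the variables $z_{t-1}$ occur only on the diagonal, where the leading term
is $-z_{t-1,i}$ with $i=\min\alpha_{t-1}^{-1}\{m,\dots,n\}$. The leading term of
$\det\Lambda_{t,m}$ is therefore a monomial in $z_{t-1}$ with coefficient $\pm1$,
and this determinant is a unit of $\cP_{t,m}$.

A permutation $\theta\in\Sym_n$ \emph{relabels} the interior site $t$ by
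\[
z_{t,k}\mapsto z_{t,\theta(k)},\qquad
(\alpha_{t-1},\alpha_t)\mapsto(\theta\alpha_{t-1},\alpha_t\theta^{-1}).
\]
The vector $|f)$ is invariant under all relabellings. Call a vector
$g=\sum_\alpha g_\alpha|\alpha)$ \emph{$(t,m)$-admissible} if
\begin{itemize}
\item its components lie in $\cP_{t,m}$, and
\item it is invariant under the relabellings of $\{m,\dots,n\}$ at the site $t$,
and under all relabellings at the later interior sites.
\end{itemize}
These relabellings only permute variables in which $\cP_{t,m}$ is polynomial, and
they commute with $\Lambda_{t,m}$. Hence, if $g$ is $(t,m)$-admissible, so is
$g'=\Lambda_{t,m}^{-1}g$. It is then also admissible for the next pair $(t,m+1)$,
or $(t+1,1)$ if $m=n$.

Multiply (\ref{cuteq}) by $g'_\alpha$, sum over $\alpha$ and take $\Res$. The
factor $\Phi$ may depend on $\alpha_1,\dots,\alpha_{t-2}$, since $\Lambda_{t,m}$
does not change them. The terms neglected in $\equiv$ contribute nothing, because
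$g'$ has no negative powers of $y_m,\dots,y_n,w_1,\dots,w_n$. The relabelling
$(km)$ turns $G_{[m-1]\cup\{k\}}$ into $G_{[m]}$ and fixes $g'$, so the $n-m+1$
terms on the right have the same residue. Thus
\begin{equation}\label{step}
\Res\sum_\alpha\langle\Phi\,G_{[m-1]}(\alpha)\rangle\,g_\alpha
=(n-m+1)\,\Res\sum_\alpha\langle\Phi\,G_{[m]}(\alpha)\rangle\,(\Lambda_{t,m}^{-1}g)_\alpha .
\end{equation}
Using this for $m=1,\dots,n$ together with (\ref{extreme}), we find, for every
$(t,1)$-admissible $g$,
\begin{equation}\label{site}
\Res\sum_\alpha\langle\Phi\,O_{t-1,\tau}(\alpha)\rangle\,g_\alpha
=n!\sum_{\tau'\beta=\tau}\Res\sum_\alpha
\big\langle\Phi\,F^{(t-1)}_{\alpha_{t-1},\beta}\,O_{t,\tau'}(\alpha)\big\rangle\,(\cV_tg)_\alpha .
\end{equation}

Each of the $(n!)^{p-2}$ terms of $|f)$ describes the same product of traces, with
the variables relabelled. Hence
\[
(n!)^{p-2}\,\langle T_\sigma[f]\rangle
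=\Res\sum_\alpha\langle O_{1,\sigma^{-1}}(\alpha)\rangle\,(\alpha|f).
\]
Apply (\ref{site}) for $t=2,\dots,p-1$ in turn, with
$\Phi=\prod_{r\le t-2}F^{(r)}_{\alpha_r,\beta_r}$. The factorials cancel, and with
$g=\cV_{p-1}\cdots\cV_2|f)$ we get
\[
\langle T_\sigma[f]\rangle=\sum_{\beta_{p-1}\cdots\beta_1=\sigma^{-1}}\Res\sum_\alpha
\Big\langle O_{p-1,\beta_{p-1}}(\alpha)\prod_{t=1}^{p-2}F^{(t)}_{\alpha_t,\beta_t}\Big\rangle\,g_\alpha .
\]
The last factor $O_{p-1,\beta_{p-1}}(\alpha)$ differs from
$F^{(p-1)}_{\alpha_{p-1},\beta_{p-1}}$ only by the modification of its short
cycles. Each term of the difference is independent of some $z_{p,k}$. Since $g$ is
polynomial in $z_p$, the difference has no residue. Therefore
\begin{equation}\label{factor}
\langle T_\sigma[f]\rangle=\sum_{\beta_{p-1}\cdots\beta_1=\sigma^{-1}}\Res\sum_\alpha
\Big\langle\prod_{t=1}^{p-1}F^{(t)}_{\alpha_t,\beta_t}\Big\rangle\,
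(\alpha|\cV_{p-1}\cdots\cV_2|f),
\end{equation}
and Lemma \ref{links} turns this into (\ref{main}).\hfill$\square$

\subsubsection{Proof of formula (\ref{limit})}

Almost surely each $M_t$ has simple eigenvalues $\lambda_{t,1}<\dots<\lambda_{t,N}$,
with rank one spectral projectors $\Pi_{t,i}$. Let $I=(I_1,\dots,I_p)$ with
$I_t\in[N]^n$, and write $f(\lambda_I)=\prod_{t,k}f_{t,k}(\lambda_{t,I_{t,k}})$.
Let $d(I_t)$ be the number of permutations in $\Sym_n$ that fix the tuple $I_t$.
Let $K_{t,\beta}(I)$ be the unmodified value of the diagram of $F^{(t)}_{1,\beta}$,
with $a_k$ replaced by $\Pi_{t,I_{t,k}}$ and $b_k$ by $\Pi_{t+1,I_{t+1,k}}$. We
show that both sides of (\ref{limit}) are equal to
\begin{equation}\label{common}
\sum_{\beta_{p-1}\cdots\beta_1=\sigma^{-1}}\Big\langle\sum_I
\frac{f(\lambda_I)}{\prod_{t=2}^{p-1}d(I_t)}\prod_{t=1}^{p-1}K_{t,\beta_t}(I)\Big\rangle .
\end{equation}

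\emph{The left side.} Expand each $f_{t,k}(M_t)$ in the projectors
$\Pi_{t,I_{t,k}}$. On the arrow that leaves $R_{p,k}$, insert the identity in the
form $\sum\Pi_{p-1,J_{p-1,k}}\cdots\Pi_{2,J_{2,k}}$.

For an interior site $t$, conjugate $M_1,\dots,M_{t-1}$ by
$\sum_ie^{\sqrt{-1}\,\varphi_i}\Pi_{t,i}$. This preserves $\mu$, and it multiplies
the term $(I,J)$ by the phase of angle
$\sum_k(\varphi_{J_{t,k}}-\varphi_{I_{t,k}})$. So only those terms survive in
which each $J_t$ is a rearrangement of $I_t$.

For such a term, $J_{t,k}=I_{t,\theta_t(k)}$ holds for exactly $d(I_t)$
permutations $\theta_t$. Put $\theta_1=\sigma$ and $\theta_p=1$. The term is
$f(\lambda_I)$ times a product of scalar products of eigenvectors at adjacent
sites. Grouping these by links gives $\prod_tK_{t,\beta_t}(I)$ with
$\beta_t=\theta_{t+1}\theta_t^{-1}$. As $\theta_2,\dots,\theta_{p-1}$ vary,
$\beta$ runs once through the solutions of $\beta_{p-1}\cdots\beta_1=\sigma^{-1}$.
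This gives (\ref{common}).

\emph{The right side.} By Lemma \ref{links}, $(-1)^{n(p-1)}(\beta|\mathcal J_\eps|1,\dots,1)$
is the expectation of $\prod_tF^{(t)}_{1,\beta_t}$ after the jump has been taken
in every variable. The jumps remove the constants $-1$ of the short cycles. They
replace each resolvent of $M_t$ by $\sum_i\kappa_\eps(E-\lambda_{t,i})\Pi_{t,i}$,
where $\kappa_\eps(u)=\eps/(\pi(u^2+\eps^2))$.

A variable $E_{t,k}$ at an end of the chain thus carries the probability density
$\kappa_\eps(E-\lambda_{t,i})$. An interior variable carries
$2\pi\eps\,\kappa_\eps(E-\lambda_{t,i})\kappa_\eps(E-\lambda_{t,j})$, whose total
mass is
\[
\frac{4\eps^2}{(\lambda_{t,i}-\lambda_{t,j})^2+4\eps^2}\le1 .
\]
For $i\ne j$ this mass tends to $0$. For $i=j$ we have a probability density
concentrated at scale $\eps$ around $\lambda_{t,i}$. Under the product of these
densities, $f(E)\to f(\lambda_I)$ and $\prod_k\nu_{t,k}\to d(I_t)$ in probability,
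because $\eps\ll\sqrt\eps\to0$.

For fixed matrices, the integral over $E$ therefore tends to the sum under the
expectation in (\ref{common}). The integral of the absolute value is bounded by a
constant that depends only on $N,n,p$ and $\sup|f|$. Fubini's theorem and
dominated convergence finish the proof.\hfill$\square$

\section{Conclusions}

Formula (\ref{main}) gives every polynomial invariant observable of the open
chain at finite $N$. The size enters only through the determinant: the number of
variables, the space $\mathcal H$ and the operators $\cV_t$ depend on the word
alone, apart from the interior potentials. When all the potentials are
polynomials, each mixed correlator is thereby an explicit polynomial in their
coefficients and in finitely many entries of $Q_1$ and $D$.

Some questions are left open. For non-polynomial interior potentials we have not
removed the limit in (\ref{limit}). We have not carried out any large $N$
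analysis, which would connect (\ref{scalar}) with the planar results of
\cite{E,OV} and with the overlaps of eigenvectors at microscopic distances.
Finally, the method does not reach the closed chain, since both the independence
of the links and the second identity in (\ref{ward}) require the chain to be open.

\appendix
\section{Formula (\ref{main}) in an example with two sweeps}\label{app}

This computation is not needed for the proofs. It shows the role of the exchange
terms and checks their sign.

Take $p=3$, $n=2$ and $\sigma=1$. Write $(A,B,C)$ for the matrices and $(x,y,w)$
for their variables, and let $f=x_1y_2$, so that $T_\sigma[f]=\Tr A\,\Tr B$. With
$s=(12)$,
\[
|f)=x_1y_2|1,1)+x_1y_1|s,s),\qquad
\Lambda_{2,1}=\sum_{k=1}^2\big(V_2'(y_k)-x_k-w_k\big),
\]
\[
\Lambda_{2,2}=V_2'(y_2)-x_{\alpha_1^{-1}(2)}-w_{\alpha_2(2)}
+\frac{s^-_{21}+s^+_{21}}{y_2-y_1}.
\]
We use the equivalent form (\ref{factor}). Put $r_k=\Tr b_k$. Up to terms of
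degree at most $-2$ in $x$, which do not contribute,
\[
F^{(1)}_{\alpha,\beta}=\delta_{\alpha,\beta}
\Big(1-\frac{r_{\alpha(1)}}{x_1}-\frac{r_{\alpha(2)}}{x_2}\Big).
\]
The residue in $x_1\gg x_2$ leaves the expectation of
\[
y_2\big(V_2'(y_1)-w_1+r_2-r_1\big)F^{(2)}_{1,1}-y_1r_1F^{(2)}_{s,s}
+\frac{y_2}{y_2-y_1}F^{(2)}_{1,s}-F^{(2)}_{s,1}.
\]
The last two terms come from the exchange operators. In the remaining variables
the four terms have the residues
\[
\Tr\big(V_2'(B)-C\big)\Tr B+N^3,\qquad -N^3,\qquad 0,\qquad -N .
\]
Hence
\[
\langle\Tr A\,\Tr B\rangle=\big\langle\Tr(V_2'(B)-C)\,\Tr B\big\rangle-N,
\]
in agreement with the first identity of (\ref{ward}) for $H=\Tr B$.

\begin{thebibliography}{99}
\bibitem{BgE} M. Berg\`ere, B. Eynard, \emph{Mixed correlation function and
spectral curve for the 2-matrix model}, arXiv:math-ph/0605010.
\bibitem{BE} M. Bertola, B. Eynard, \emph{Mixed correlation functions of the
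two-matrix model}, J. Phys. A 36 (2003) 7733--7750.
\bibitem{BGS} M. Bertola, M. Gekhtman, J. Szmigielski, \emph{The Cauchy
two-matrix model}, arXiv:0804.0873.
\bibitem{DM} Y. Drachov, A. Morozov, \emph{Itzykson--Zuber correlators: Ward
identities and non-symmetric functions}, arXiv:2612.16307.
\bibitem{E} B. Eynard, \emph{Master loop equations, free energy and correlations
for the chain of matrices}, JHEP 11 (2003) 018.
\bibitem{EM} B. Eynard, M. L. Mehta, \emph{Matrices coupled in a chain. I.
Eigenvalue correlations}, J. Phys. A 31 (1998) 4449.
\bibitem{EO1} B. Eynard, N. Orantin, \emph{Mixed correlation functions in the
2-matrix model, and the Bethe ansatz}, JHEP 08 (2005) 028.
\bibitem{EO2} B. Eynard, N. Orantin, \emph{Topological expansion and boundary
conditions}, arXiv:0710.0223.
\bibitem{EP} B. Eynard, A. Prats Ferrer, \emph{2-matrix versus complex matrix
model, integrals over the unitary group as triangular integrals}, Commun. Math.
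Phys. 264 (2006) 115, arXiv:hep-th/0502041.
\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie
algebra}, Amer. J. Math. 79 (1957) 87.
\bibitem{IZ} C. Itzykson, J.-B. Zuber, \emph{The planar approximation. II},
J. Math. Phys. 21 (1980) 411.
\bibitem{Mor} A. Morozov, \emph{Pair correlator in the Itzykson--Zuber integral},
Mod. Phys. Lett. A 7 (1992) 3503.
\bibitem{OV} N. Orantin, A. Veliz-Osorio, \emph{Non-homogenous disks in the chain
of matrices}, arXiv:1111.3777.
\bibitem{Sha} S. Shatashvili, \emph{Correlation functions in the Itzykson--Zuber
model}, Commun. Math. Phys. 154 (1993) 421.
\end{thebibliography}

\end{document}
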